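\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Matroidal Degree-Bounded Steiner Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Steiner forest problem in which the edges chosen at each vertex must be independent in a given matroid. Two special cases were known to admit constant additive violation at bounded cost. Lau and Singh treated Steiner forests with one cardinality bound per vertex, and Zenklusen treated spanning trees with arbitrary matroids. Neither method covers the common generalization, even for Steiner trees with partition bounds.

We give a polynomial-time algorithm that returns a Steiner forest of cost at most twice the value of the natural LP relaxation, such that removing at most $44$ edges at each vertex satisfies its matroid constraint. The factor $2$ is the integrality gap of this relaxation even without degree constraints. The result extends to all proper cut requirements, and to a single matroid that couples the constraints of different vertices. The main new step moves parts of the graph into separate instances in which the matroid can be respected exactly.

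We also show that the theorem of Singh and Lau on spanning trees does not extend to matroids in its LP form. Already for partition bounds, every spanning tree with violation one can be more expensive than the LP optimum.
\end{abstract}

\section{Introduction}

Iterative rounding gives very precise results for network design with one degree bound per vertex. Singh and Lau~\cite{SL} find a spanning tree of optimal cost that exceeds each bound by at most one. Lau and Singh~\cite{LS} find a Steiner forest of at most twice the optimal cost that exceeds each bound by at most three.

Often a vertex is subject to many constraints at once, for example one for each class of a partition of its edges, or for each member of a laminar family. Zenklusen~\cite{Z} modeled this by a matroid $M_v$ on the edges $\delta(v)$ at each vertex $v$. An edge set $F$ has \emph{violation at most $k$} at $v$ if $F\cap\delta(v)$ can be made independent in $M_v$ by removing at most $k$ edges. This is much stronger than exceeding each individual constraint by at most $k$. For spanning trees he obtained optimal cost and violation $8$. We ask whether a constant violation is special to spanning trees, or persists for the cut-covering problems to which iterative rounding is usually applied.

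The existing arguments rely on features that are missing here. The algorithm in~\cite{Z} removes edges from constraints until each edge is in only one of them. It then finishes by the integrality of matroid intersection. The cut relaxation for Steiner forests has no such integral end state, and fractional edges must be rounded up. Moreover, two constrained vertices can be coupled by a path instead of an edge, and such paths appear and disappear as the LP solution changes. Lau and Singh avoid rounding up at vertices of high degree, using that such a vertex has many edges but only one constraint. A matroid may have one tight constraint for every two edges, and then their counting argument has nothing to spare.

\paragraph{\textbf{Our results.}}
In the \emph{matroidal degree-bounded Steiner forest problem} we are given a loopless multigraph $G=(V,E)$, costs $c\in\mathbb{Q}_+^E$, a set of demand pairs, and a matroid $M_v$ on $\delta(v)$ for each $v\in V$. Matroids are given by independence oracles. We seek a cheapest forest $F$ that connects every demand pair and has $F\cap\delta(v)$ independent in $M_v$ for all $v$.

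An \emph{end} is a pair $(e,v)$ with $e\in\delta(v)$; we call it an end of the edge $e$ and of the vertex $v$. For $x\in\mathbb{R}^E$ put $\hat x(e,v)=x(e)$. Let $N_0$ be the direct sum of the $M_v$, viewed as a matroid on the ends, and let $P_{N_0}$ be its matroid polytope. The natural relaxation is
\[
(LP1)\qquad \min\{c^Tx \;:\; x(\delta(S))\ge 1 \text{ for all $S$ separating a demand pair},\ \ \hat x\in P_{N_0}\}.
\]
We assume throughout that it is feasible.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that returns a Steiner forest of cost at most twice the value of $(LP1)$, with violation at most $44$ at every vertex.
\end{theorem}

To our knowledge, no constant cost factor with constant violation was known before, even for Steiner trees with partition bounds. We have not optimized the constant $44$. The proof does not use that $N_0$ is a direct sum, and yields the following stronger statement.

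\begin{theorem}\label{thm:global}
Let $N_0$ be any matroid on the ends, and let $v_0\in V$. In polynomial time one can find a Steiner forest $F$ of cost at most twice the value of $(LP1)$ with the following property. The ends of $F$ become independent in $N_0$ after removing at most $44$ ends of each vertex, and no end of $v_0$.
\end{theorem}

Recall that $f:2^V\to\{0,1\}$ is \emph{proper}~\cite{GW} if $f(V)=0$, $f(S)=f(V\setminus S)$, and $f(S\cup T)\le\max\{f(S),f(T)\}$ for disjoint $S,T$.

\begin{corollary}\label{cor:ext}
\textup{(i)} Theorem~\ref{thm:main} holds for the cut requirements $x(\delta(S))\ge f(S)$ of any proper function $f$.

\textup{(ii)} Suppose every demand pair requires $k$ edge-disjoint paths. We can find a multiset of edges that provides them, costs at most twice the value of $(LP1)$ with right-hand side $k$, and has violation at most $44k$. Repeated copies of an edge are treated as parallel elements, so they count towards the violation.
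\end{corollary}

For spanning trees it is natural to hope that the violation $8$ in~\cite{Z} can be lowered to $1$, as for cardinality bounds. This is impossible at the cost of the relaxation used in~\cite{SL,Z}.

\begin{theorem}\label{thm:gap}
There is an instance with partition matroids $M_v$ and a point $x$ of the spanning tree polytope with $\hat x\in P_{N_0}$, such that every spanning tree with violation at most one at all vertices costs more than $c^Tx$.
\end{theorem}

Our algorithm gives up the exact constraint at a vertex only once. It does so when the LP values of the constrained edges there are, in total, within a constant of being integral. Such a vertex need not exist. For example, many terminals may each be attached to the same two constrained vertices by two edges of value $1/2$. But then these two vertices are well connected without any one of the terminals. We require them to be connected, and move the terminal to a new component in which its two edges meet at a single root. The edges keep their roles in the matroid. A component with all its constrained ends at one root turns out never to obstruct the rounding. The main work is to show that this operation removes every obstruction.

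Two questions remain beyond our results. We do not handle survivable network design with arbitrary requirements and no repeated edges. Also, Theorem~\ref{thm:gap} concerns the LP value, and is not a hardness result relative to the integral optimum.

\paragraph{\textbf{Related work.}}
F\"urer and Raghavachari~\cite{FR} obtained violation one for Steiner trees with a cardinality bound and no costs. Goemans~\cite{G} gave the first constant additive violation for spanning trees of optimal cost. Jain's iterative rounding~\cite{J} was extended to cardinality bounds in~\cite{LNSS,LS,LZ}. For maximum requirement $r$, Lau and Zhou~\cite{LZ} obtain cost factor $2$ and degrees at most $\min\{b_v+3r,2b_v+2\}$. Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ} round matroid bases subject to further matroid constraints with a multiplicative violation. They also show that small additive violations are NP-hard to achieve in their general setting. Without degree constraints, Steiner forest can be approximated within a factor below $2$~\cite{AGHJM,GT}, though not relative to the cut relaxation.

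We use several ideas from these papers. The count over a laminar family follows Jain~\cite{J}, and we treat cardinality constraints of small total value in the manner of~\cite{LNSS,LS}. Freeing elements by a union with a uniform matroid, followed by a contraction, is the removal operation of~\cite{Z}. Replicating a gadget to make a constraint exact, as we do for Theorem~\ref{thm:gap}, appears in~\cite{LOSZ}.

\paragraph{\textbf{Organization.}}
Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:analysis} analyzes it and proves Theorem~\ref{thm:global}, which contains Theorem~\ref{thm:main}, and Corollary~\ref{cor:ext}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}.

\section{The algorithm}\label{sec:algo}

The algorithm maintains a multigraph $H$ whose edge set $A$ is a subset of $E$. We call the vertices of $H$ \emph{nodes}. Each end of an edge in $A$ lies at a node, and keeps its identity when $H$ is modified. The graph $H$ is a disjoint union of \emph{parts}, each with its own demand pairs. One of them is the \emph{main part}. Initially $G$ is the main part and there is no other.

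Each end of an edge in $A$ is \emph{hard}, \emph{soft} or \emph{free}, and initially all are hard. Free ends are unconstrained. The soft ends of a vertex $v$ form a set $Z_v$, which has an integer budget $b_v$.

The hard ends are constrained by a matroid $N$, which is specified by two pieces of data. The first is a partition matroid $\Pi$ on the ends, in which initially all elements are loops. The second is a set $C$ of \emph{committed} ends, initially empty, that is independent in the matroid union $N_0\vee\Pi$. We let $N$ be the restriction of $(N_0\vee\Pi)/C$ to the hard ends. The current relaxation is
\[
(LP2)\qquad
\boxed{\begin{array}{rll}
\min & c^Tx & x\in[0,1]^A\\
& x(\delta(S))\ge 1 & \text{for each node set $S$ of a part that separates a demand pair}\\
& 2\hat x(Z_v)\le b_v & \text{for each vertex $v$ with $Z_v\neq\emptyset$}\\
& \hat x|_{\text{hard ends}}\in P_N. &
\end{array}}
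\]
We always take an optimal vertex $x$ that minimizes $x(A)$ among the optimal solutions. It can be found in polynomial time by the ellipsoid method, since the rank function of $N$ is computable by matroid union. All constraints other than the cuts are preserved when $x$ decreases. Hence every edge with $x(e)>0$ lies in a tight cut. In particular, loops have value zero.

An edge and its ends are \emph{heavy} if $x(e)\ge 1/2$, and \emph{light} otherwise. Their \emph{mass} is $\min\{x(e),1-x(e)\}$. A \emph{hub} is a node with a hard end, and the mass of a hub is the total mass of its hard ends.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm for Matroidal Degree-Bounded Steiner Forests}

\smallskip
While $A\ne\emptyset$, compute $x$ and perform the first applicable step.
\begin{enumerate}
\item[a)] \emph{Delete} an edge with $x(e)=0$.
\item[b)] \emph{Buy} an edge with $x(e)=1$, or a heavy edge without a hard end.
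\item[c)] \emph{Release} a set $Z_v$ with $1\le|Z_v|\le 5$, by making its ends free.
\item[d)] \emph{Detach} a detachable set of nodes from the main part.
\item[e)] \emph{Adapt} a hub of the main part that has mass at most $19$ and no hard end of $v_0$.
\end{enumerate}
Return a maximal forest among the bought edges.
\end{minipage}}
\end{center}

\noindent\textbf{Buying an edge.}
We contract the edge in $H$ and discard demand pairs whose nodes now coincide. Its hard ends are added to $C$. For each of its soft ends, the corresponding budget $b_v$ decreases by one.

\medskip\noindent\textbf{Detaching a set.}
Let $K$ be the main part, and let $X$ be a connected component of the graph obtained from $K$ by deleting all hubs. We call $X$ \emph{detachable} if the following two conditions hold.
\begin{enumerate}
\item[(D1)] $\delta(X)$ consists of exactly two edges, whose ends outside $X$ are hard. Let $p$ and $p'$ be the hubs at which these ends lie.
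\item[(D2)] Every cut of $K-X$ separating $p$ from $p'$ has $x$-value at least $1$. This is vacuous if $p=p'$.
\end{enumerate}
To detach $X$, we create a new node $\rho$ and move the two hard ends from $p$ and $p'$ to $\rho$. The nodes $X\cup\{\rho\}$ form a new part, and $K-X$ becomes the main part. The matroid $N$ does not change.

Demand pairs inside $X$ move to the new part. A pair $\{s,t\}$ with $s\in X$ and $t\notin X$ is replaced by $\{s,\rho\}$ and $\{p,t\}$. Finally, we add the pair $\{p,p'\}$. Trivial pairs are discarded.

\medskip\noindent\textbf{Adapting a hub.}
Let $U_w$ be the set of heavy hard ends at the hub $w$, and put
\[
t_w=\Big\lceil\sum_{a\in U_w}\big(1-\hat x(a)\big)\Big\rceil .
\]
We make $U_w$ a new class of $\Pi$ with bound $t_w$, add $U_w$ to $C$, and declare these ends free. The light hard ends at $w$ become soft. Each vertex $v$ that obtains soft ends receives the budget $b_v=\lceil 2\hat x(Z_v)\rceil$.

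\medskip
The following facts are immediate from the description. Every part other than the main part has at most one hub. The hard ends of a vertex in the main part all lie at one node. An adaptation leaves none of them hard, so \emph{each vertex is involved in at most one adaptation}. Its soft ends lie at a common node for as long as they exist.

\begin{lemma}\label{lem:step}
After each step, $C$ is independent in $N_0\vee\Pi$, and the restriction of $x$ to $A$ is feasible for $(LP2)$. Moreover, an edge set that connects all demand pairs after the step also connects all demand pairs before it, once the bought edge, if any, is added.
\end{lemma}
\begin{proof}
Let $u$ be the vector that equals $\hat x$ on the hard ends, $1$ on $C$, and $0$ elsewhere. The two conditions involving matroids together say that $u\in P_{N_0\vee\Pi}$. Steps a) to d) do not change $u$, because an edge with a hard end is bought only at value $1$. An adaptation lowers some entries of $u$, and adds to it the vector $1-\hat x$ on $U_w$. This vector lies in the polytope of the uniform matroid of rank at most $t_w$ on $U_w$. Hence the new $u$, which is at most $1$ in every entry, lies in the polytope of the new union. The budget constraints are preserved because bought edges are heavy.

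The claims on cuts and demands are clear except when a set $X$ is detached. The new part is obtained from $K$ by contracting everything outside $X$, so $x$ satisfies its cut constraints. Now consider a set $S$ of nodes of $K-X$ that separates a demand pair. If $S$ separates $p$ from $p'$, then (D2) applies. Otherwise, add $X$ to the side containing $p$ and $p'$. This gives a cut of $K$ with the same edges, and it separates an old demand pair.

Conversely, a solution of the new instance connects $p$ and $p'$ in $K-X$. So it can emulate any visit to $\rho$ by a path of the new part, and all old pairs are connected.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}

\begin{lemma}\label{lem:guarantee}
If some step is applicable in every iteration, then the algorithm runs in polynomial time and its output satisfies Theorem~\ref{thm:global}.
\end{lemma}
\begin{proof}
Steps a), b) and d) occur at most $|E|$ times each, and steps c) and e) at most $|V|$ times each. At termination $(LP2)$ is feasible and has no variables, so no demand pair is left. By Lemma~\ref{lem:step}, the bought edges connect all original pairs. The LP value never increases, and it drops by at least $c(e)/2$ when $e$ is bought. This gives the cost bound.

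Each end of a bought edge is in $C$, or was soft when the edge was bought, or was released. We remove all ends of the last two kinds. Since $C$ is independent in $N_0\vee\Pi$, the remaining ends become independent in $N_0$ after removing at most $t_w$ ends from each $U_w$.

A vertex $v$ loses ends only if it was involved in an adaptation, say of the hub $w$. This never happens to $v_0$. Let $\alpha$ and $\beta$ be the masses of the heavy and the light hard ends at $w$ at that time, so that $\alpha+\beta\le19$. The number of removed ends of $v$ is at most
\[
\lceil\alpha\rceil+\lceil2\beta\rceil+5<\alpha+2\beta+7\le 45. \qedhere
\]
\end{proof}

It remains to show that the algorithm does not get stuck. From now on, assume that $A\neq\emptyset$ and that none of the steps a) to d) applies. Then $H$ has no loops and $0<x<1$. Every heavy edge has a hard end, and every nonempty $Z_v$ has at least six elements. We will find a hub to adapt.

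Choose a root node in each part, taking a hub if there is one. We use two standard consequences of uncrossing; see~\cite{J,LRS}.
\begin{itemize}
\item There is a laminar family $\mathcal L$ of tight cut sets, each contained in a part and avoiding its root, whose vectors $\chi^{\delta(S)}$ form a basis of the span of all tight cut constraints.
\item There is a chain $\emptyset\ne C_1\subsetneq\dots\subsetneq C_\ell$ of tight sets of $N$ that spans all tight rank constraints.
\end{itemize}
Since every edge lies in a tight cut, it lies in $\delta(S)$ for some $S\in\mathcal L$.

For a node set $S$, define
\begin{align*}
\tau(S)&=\#\{\text{non-hard ends at nodes of }S\}-2\,\#\{v: Z_v\ne\emptyset\text{ lies at a node of }S\},\\
\sigma(S)&=\tau(S)-2\,\#\{T\in\mathcal L:T\subseteq S\}.
\end{align*}
We call $\sigma(S)$ the \emph{surplus} of $S$, and apply it to a part through its node set. Since $|Z_v|\ge6$ whenever $Z_v\neq\emptyset$, the value $\tau(S)$ is at least $2/3$ times the number of non-hard ends in $S$. It is at least $4$ if $S$ contains a soft end.

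\begin{lemma}\label{lem:count}
The total surplus of all parts is at most $0$. Suppose it equals $0$. Then $C_\ell$ consists of all hard ends, and their average value is $1/2$. Moreover, the constraints given by $\mathcal L$ and by the chain are linearly independent in $\mathbb R^A$.
\end{lemma}
\begin{proof}
Let $n_h$ be the number of hard ends, and let $s$ be the number of nonempty sets $Z_v$. Since $x$ is a vertex, the constraints of $\mathcal L$, the budget constraints and the chain constraints span $\mathbb R^A$. Thus $|A|\le|\mathcal L|+s+\ell$.

Put $C_0=\emptyset$. Each $C_i\setminus C_{i-1}$ has positive integral $\hat x$-value, so it has at least two elements. The total surplus is therefore
\[
2|A|-n_h-2s-2|\mathcal L|\;\le\;2\ell-n_h\;\le\;0 .
\]
In case of equality, the spanning constraints are linearly independent, and the sets $C_i\setminus C_{i-1}$ partition the hard ends into pairs of value $1$.
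\end{proof}

A node set is \emph{hub-free} if it contains no hub. For such a set $T$, let $d(T)=|\delta(T)|$, and let $h(T)$ be the number of heavy edges with an end in $T$. The other end of such an edge is at a hub. Hence $h$ is additive over disjoint hub-free sets, and $h(T)\le2x(\delta(T))$. We will show that every hub-free $T\in\mathcal L$ satisfies
\begin{equation}\label{eq:star}
\sigma(T)\ge\min\{d(T)-2,\ 2-h(T)\}.
\end{equation}
For such a set we have $d(T)\ge2$ and $h(T)\le2$. Also $h(T)\ge1$ if $d(T)=2$, and $h(T)\le1$ if $d(T)\ge3$. So \eqref{eq:star} implies
\begin{equation}\label{eq:conseq}
\sigma(T)\ge0,\qquad \sigma(T)+h(T)\ge1,\qquad \sigma(T)\ge1\ \text{ if }d(T)\ge3 .
\end{equation}
If $S\in\mathcal L$ has children $S_1,\dots,S_m$, its \emph{ring} is $R=S\setminus\bigcup_iS_i$, and
\begin{equation}\label{eq:rec}
\sigma(S)=\sum_{i=1}^m\sigma(S_i)+\tau(R)-2 .
\end{equation}

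\begin{lemma}\label{lem:grow}
Let $S_1$ be a child of $S\in\mathcal L$. Suppose that $S\setminus S_1$ is hub-free and that all other children of $S$ satisfy~\eqref{eq:star}. Then $\sigma(S)\ge\sigma(S_1)-h(S\setminus S_1)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:rec}, it suffices to show that
\[
g:=\tau(R)+\sum_{i\ge2}\big(\sigma(S_i)+h(S_i)\big)\ge2 .
\]
This is clear if $R$ contains a soft end. Otherwise $\tau(R)$ is the number of ends in $R$.

Suppose $m=1$. The cuts $\delta(S)$ and $\delta(S_1)$ are distinct and have the same value, so each has an edge that the other lacks. Both edges have an end in $R$, and hence $g\ge2$.

For $m\ge2$, \eqref{eq:conseq} gives $g\ge\tau(R)+m-1$. Only the case $m=2$ with no ends in $R$ remains. Here the edges between $S_1$ and $S_2$ have total value $1/2$, since $S$, $S_1$ and $S_2$ are tight. So $\delta(S_2)$ splits into two groups of value $1/2$. Each group is either a single heavy edge or contains at least two edges. Thus $d(S_2)+h(S_2)\ge4$, and \eqref{eq:star} yields $\sigma(S_2)+h(S_2)\ge2$.
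\end{proof}

\begin{lemma}\label{lem:hubfree}
Every hub-free $T\in\mathcal L$ satisfies~\eqref{eq:star}.
\end{lemma}
\begin{proof}
We use induction. Let $S_1,\dots,S_m$ be the children of $T$, where possibly $m=0$, and let $R$ be its ring. If $R$ contains a soft end, then $\sigma(T)\ge2$ by~\eqref{eq:rec}. If some child has $\sigma(S_i)\ge2-h(S_i)$, then Lemma~\ref{lem:grow} gives $\sigma(T)\ge2-h(T)$.

In the remaining case, $\tau(R)$ is the number of ends in $R$, and $\sigma(S_i)\ge d(S_i)-2$ for all $i$. Let $I$ be the set of edges that have both ends in $T$ but not in the same child. Let $\omega$ be the total value of the ends in $R$. Counting ends, first by number and then by value, gives
\[
\sum_i d(S_i)+\tau(R)=d(T)+2|I|,\qquad m+\omega=1+2x(I).
\]
The first identity and \eqref{eq:rec} give $\sigma(T)\ge d(T)-2+2(|I|-m)$. So it suffices to show $|I|\ge m$.

The edges of $I$ have no hard end, so they are light. If $I\ne\emptyset$, then $|I|>2x(I)\ge m-1$. If $I=\emptyset$ and $m\ge1$, then $m=1$ and $\omega=0$. This means $\delta(T)=\delta(S_1)$, contradicting linear independence.
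\end{proof}

The next lemma is the reason for detaching: parts with a single hub cannot block the algorithm.

\begin{lemma}\label{lem:twohubs}
The main part has at least two hubs, and its surplus is at most $0$.
\end{lemma}
\begin{proof}
In a part with at most one hub, all members of $\mathcal L$ are hub-free. The surplus of such a part is the sum of $\sigma(T)$ over its maximal members $T$, plus the $\tau$-value of its remaining nodes. It is therefore nonnegative. By Lemma~\ref{lem:count}, the main part has surplus at most $0$.

Suppose that the main part also has at most one hub. Then all these terms vanish, and we are in the equality case of Lemma~\ref{lem:count}. Let $\mathcal T$ be the family of maximal members of $\mathcal L$, which is nonempty since $A\ne\emptyset$. Every $T\in\mathcal T$ has $d(T)=2$, and every non-hard end lies in a member of $\mathcal T$. As there are no loops, an edge has at most one hard end, and an edge with a hard end lies in exactly one cut $\delta(T)$ with $T\in\mathcal T$. Let $J$ be the set of the other edges in these cuts. Each of them is light and lies in exactly two of the cuts. Hence
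\[
0=\sum_{T\in\mathcal T}\sum_{e\in\delta(T)}\big(x(e)-\tfrac12\big)
=\sum_{a\text{ hard}}\big(\hat x(a)-\tfrac12\big)+2\sum_{e\in J}\big(x(e)-\tfrac12\big).
\]
The sum over the hard ends is zero by Lemma~\ref{lem:count}, so $J=\emptyset$. But then $\sum_{T\in\mathcal T}\chi^{\delta(T)}$ is the constraint vector of $C_\ell$, contradicting linear independence.
\end{proof}

We now consider only the main part $K$. Let $y\ge2$ be its number of hubs. Our goal is to bound their total mass by $19(y-1)$.

Group the members of $\mathcal L$ in $K$ that contain a hub according to the set of hubs they contain. Each group is a chain under inclusion, and we call it a \emph{tower}. The corresponding sets of hubs form a laminar family on the $y-1$ hubs other than the root. So the number $q$ of towers is at most $2(y-1)$.

For a tower with smallest member $S^-$ and largest member $S^+$, we call $Y=S^+\setminus S^-$ its \emph{zone}. Zones are hub-free and pairwise disjoint. Since $\delta(Y)$ is the symmetric difference of two tight cuts,
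\begin{equation}\label{eq:zone}
x(\delta(Y))+2x\big(\delta(S^-)\cap\delta(S^+)\big)=2 .
\end{equation}
Every hub-free member of $\mathcal L$ is either inside a zone or disjoint from all zones. We call the maximal members of the second kind \emph{blocks}. Let $R_0$ be the set of nodes of $K$ that lie in no zone and no block.

\begin{lemma}\label{lem:omega}
$\displaystyle \Omega:=\tau(R_0)+\sum_{T\text{ block}}\sigma(T)\le6q$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:grow} to each pair of consecutive members of a tower. Together with~\eqref{eq:zone}, this gives $\sigma(S^+)-\sigma(S^-)\ge-h(Y)\ge-4$. The difference $\sigma(S^+)-\sigma(S^-)$ accounts for the ends in $Y$, the members of $\mathcal L$ inside $Y$, and all members of the tower except $S^-$. Hence
\[
0\ge\sigma(K)=\Omega+\sum_{\text{towers}}\big(\sigma(S^+)-\sigma(S^-)-2\big)\ge\Omega-6q. \qedhere
\]
\end{proof}

A block $T$ with $d(T)=2$ is a \emph{bead}. Its two boundary edges have values summing to $1$, so they have the same mass. All other blocks have surplus at least $1$ by~\eqref{eq:conseq}.

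Consider a hard end $a$ in $K$ whose edge has no second hard end. Walk from $a$ along its edge. Whenever the walk enters a bead, leave the bead by its other boundary edge. The walk stops on arriving at an end that is not in a bead, which we call the \emph{target} of $a$. The walk can be retraced from the target, so distinct hard ends have distinct targets. All edges of the walk have the same mass.

If the target is hard, we call the union $X$ of the visited beads a \emph{link}. It has two boundary edges, whose hard ends are said to \emph{belong} to the link. We write $\mu(X)$ for their common mass. Distinct links are disjoint, and no edge touches two of them.

\begin{lemma}\label{lem:nonlink}
The hard ends in $K$ that belong to no link have total mass at most $16(y-1)$.
\end{lemma}
\begin{proof}
Consider an edge $e$ with two hard ends. It lies in the cut of some member of $\mathcal L$, and this member contains one of its two hubs. So $e\in\delta(S^-)\cap\delta(S^+)$ for some tower. We charge the mass of its two ends, which is at most $2x(e)$, to that tower.

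Every other hard end in question has a non-hard target. We distinguish three cases by the location of the target.

If the target is in a zone $Y$, then the last edge of the walk lies in $\delta(Y)$. Its value is at least the mass of the hard end, and we charge this mass to the tower of $Y$. By~\eqref{eq:zone}, each tower is charged at most $2$ altogether.

If the target is in a block $T$ that is not a bead, then the last edge lies in $\delta(T)$. The hard ends with a target in $T$ thus have total mass at most $1\le\sigma(T)$.

Finally, $R_0$ contains at most $\frac32\tau(R_0)$ non-hard ends. Each is the target of at most one hard end, of mass at most $1/2$. These contribute at most $\tau(R_0)$.

The total is at most $2q+\Omega\le8q\le16(y-1)$.
\end{proof}

\begin{lemma}\label{lem:link}
The hard ends that belong to links have total mass at most $3(y-1)$.
\end{lemma}
\begin{proof}
We first show that a bead $T$ with $\delta(T)=\{e_1,e_2\}$ is well connected between its two boundary edges. Partition $T$ into $T_1$ and $T_2$ so that $e_i$ has an end in $T_i$. Let $\gamma$ be the value of the edges between $T_1$ and $T_2$. Since $T$ separates a demand pair, so does one of these two sets, say $T_1$. Then $x(e_1)+\gamma\ge1$, so $\gamma$ is at least the mass of $e_1$.

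This has two consequences for a link $X$ with hard ends at hubs $p$ and $p'$. First, every cut separating $p$ from $p'$ contains edges of total value at least $\mu(X)$ that have an end in $X$. Indeed, such a cut either contains an edge of the walk, or separates the two boundary edges within some bead. Second, the two boundary edges of $X$ enter the same connected component $X'$ of $K[X]$. This $X'$ is a component of $K$ minus its hubs, and it satisfies (D1).

Since step d) does not apply, $X'$ violates (D2). So $p\ne p'$, and some cut of $K-X'$ separates $p$ from $p'$ and has value less than $1$.

Let $\Gamma$ be the multigraph on the $y$ hubs that has an edge $\{p,p'\}$ of weight $\mu(X)$ for each link $X$. By the first consequence, the other links crossing the above cut have total weight less than $1$. Hence each edge of $\Gamma$ lies in a cut of $\Gamma$ of weight less than $3/2$.

As long as $\Gamma$ has an edge, delete all edges of such a cut through it. Each deletion increases the number of components, so there are at most $y-1$ deletions. Thus $\sum_X\mu(X)\le\frac32(y-1)$. Each link has two hard ends, and the claim follows.
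\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Suppose that none of the steps a) to d) applies. By Lemmas~\ref{lem:twohubs}, \ref{lem:nonlink} and~\ref{lem:link}, the main part has $y\ge2$ hubs, of total mass at most $19(y-1)$. At most one of them has a hard end of $v_0$. One of the others has mass at most $19$, so step e) applies. The theorem now follows from Lemma~\ref{lem:guarantee}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ext}]
(i) Solve the relaxation for $f$ to obtain $x$; proper cut constraints can be separated using a Gomory--Hu tree. Take as demands all pairs of vertices whose minimum cut under $x$ is at least $1$. Then $x$ is feasible for $(LP1)$.

The equivalence classes of these demands are the components left after deleting the edges of weight less than $1$ from a Gomory--Hu tree of $x$. The cuts of the deleted edges have $f=0$. Each class is the complement of a disjoint union of sides of such cuts, so it also has $f=0$. Hence every set $S$ with $f(S)=1$ splits a class, and any forest that connects the demands contains an edge of $\delta(S)$. Apply Theorem~\ref{thm:main}.

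(ii) Let $x$ be optimal for right-hand side $k$. Take $k$ disjoint copies of $G$ and of its demands. Extend $N_0$ by making the $k$ copies of each end parallel. Placing $x/k$ on every copy gives a feasible solution of $(LP1)$ of cost $c^Tx$. Apply Theorem~\ref{thm:global}, and superimpose the $k$ resulting forests.
\end{proof}

\section{A lower bound for spanning trees}\label{sec:gap}

We prove Theorem~\ref{thm:gap}. All matroids in the construction are partition matroids that allow one edge from each class.

The basic gadget has vertices $r,p,u,w$ and the following seven edges, which fall into three groups.
\[
\begin{array}{c|cc|cc|ccc}
\text{edge} & g_2 & f_2 & g_1 & f_1 & a_1 & a_2 & e\\ \hline
\text{endpoints} & pw & pw & pu & uw & rp & rp & ru\\
x & 1/3 & 2/3 & 2/3 & 1/3 & 5/12 & 5/12 & 1/6\\
\text{level} & 1&1&2&2&3&3&3
\end{array}
\]
For each $a\in\{a_1,a_2,e,f_1\}$ we add a vertex $d_a$ and join it to both endpoints of $a$. These two new edges form a further group, of level $4$. Their values are
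\[
x(d_er)=\tfrac56,\quad x(d_eu)=\tfrac16,\quad x(d_{f_1}u)=\tfrac23,\quad x(d_{f_1}w)=\tfrac13,
\]
and $1/2$ for all edges at $d_{a_1}$ and $d_{a_2}$.

The classes with more than one edge are the following, where $i\in\{1,2\}$.
\[
\begin{array}{ll}
\text{at }r:\ \{a_i,d_{a_i}r\},\ \{e,d_er\}; &\qquad \text{at }p:\ \{a_i,d_{a_i}p\},\ \{g_1,g_2\};\\[2pt]
\text{at }u:\ \{e,d_eu,g_1\},\ \{f_1,d_{f_1}u\}; &\qquad \text{at }w:\ \{f_1,d_{f_1}w,g_2\}.
\end{array}
\]
Each class has $x$-value at most $1$.

Call a spanning tree \emph{standard} if it contains exactly one edge from each group. Any choice of one edge per group is a spanning tree. By Kruskal's algorithm, the standard trees are exactly the spanning trees of minimum total level. Each group has $x$-value $1$, so $x$ is a convex combination of standard trees.

Call the edges $e,g_1,g_2$ \emph{special}. Their total value is $7/6$.

\begin{lemma}\label{lem:gadget}
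A standard tree with no violation at $r$, and with violation at most one at the other vertices, contains at most one special edge.
\end{lemma}
\begin{proof}
Suppose first that the tree contains some $a_i$. It cannot contain $d_{a_i}r$, so it contains $d_{a_i}p$. This uses up the allowed violation at $p$. Hence $g_1$ and $g_2$ are not both present, and $e$ is absent.

Otherwise the tree contains $e$, and therefore $d_eu$. This uses up the allowed violation at $u$. So $g_1$ is absent, $f_1$ is present, and $d_{f_1}u$ is absent. Then $d_{f_1}w$ is present, which uses up the allowed violation at $w$. Hence $g_2$ is absent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $13$ copies of the gadget and identify their vertices $r$, keeping the classes separate. Use $x$ on every copy. The resulting point lies in the spanning tree polytope and satisfies $\hat x\in P_{N_0}$.

Let the cost of an edge be $39$ times its level, minus $1$ if the edge is special. If $\Lambda$ is the minimum total level of a spanning tree, then $c^Tx=39\Lambda-91/6$.

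There are $39$ special edges. So a spanning tree that is not standard in every copy costs at least $39(\Lambda+1)-39>c^Tx$. Now consider a tree that is standard in every copy and has violation at most one everywhere. At least $12$ copies cause no violation at $r$. By Lemma~\ref{lem:gadget}, the tree has at most $12+3=15<91/6$ special edges. It therefore also costs more than $c^Tx$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGHJM} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade, and M.~Mahdavi. Breaking a long-standing barrier: $2-\varepsilon$ approximation for Steiner forest. arXiv:2504.11398, 2025.
\bibitem{FR} M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{Journal of Algorithms}, 1994.
\bibitem{G} M.~X. Goemans. Minimum bounded degree spanning trees. In \emph{FOCS}, 2006.
\bibitem{GW} M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM Journal on Computing}, 1995.
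\bibitem{GT} A.~Gupta and V.~Traub. Steiner forest: a simplified better-than-2 approximation. arXiv:2511.18460, 2025.
\bibitem{J} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 2001.
\bibitem{LNSS} L.~C. Lau, J.~Naor, M.~R. Salavatipour, and M.~Singh. Survivable network design with degree or order constraints. In \emph{STOC}, 2007.
\bibitem{LRS} L.~C. Lau, R.~Ravi, and M.~Singh. \emph{Iterative Methods in Combinatorial Optimization}. Cambridge University Press, 2011.
\bibitem{LS} L.~C. Lau and M.~Singh. Additive approximation for bounded degree survivable network design. In \emph{STOC}, 2008.
\bibitem{LZ} L.~C. Lau and H.~Zhou. A unified algorithm for degree bounded survivable network design. \emph{Mathematical Programming}, 2015.
\bibitem{LOSZ} A.~Linhares, N.~Olver, C.~Swamy, and R.~Zenklusen. Approximate multi-matroid intersection via iterative refinement. arXiv:1811.09027, 2018.
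\bibitem{SL} M.~Singh and L.~C. Lau. Approximating minimum bounded degree spanning trees to within one of optimal. In \emph{STOC}, 2007.
\bibitem{Z} R.~Zenklusen. Matroidal degree-bounded minimum spanning trees. In \emph{SODA}, 2012. arXiv:1107.5329.
\end{thebibliography}

\end{document}
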